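# Universality of the recovery threshold for low-rank matrices under rank-one measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** PhaseLift and nuclear norm minimization recover a matrix of fixed rank from a number of random rank-one measurements that is linear in the dimension. We prove that the number needed is sharp and universal. For sub-Gaussian measurement vectors with i.i.d. entries, and a matrix with delocalized singular vectors, it equals $(1+o(1))$ times a deterministic quantity that depends only on the dimensions and the rank. The result covers real and complex phase retrieval, covariance sketching and bilinear rank-one projections. Without delocalization, universality fails in both directions.

The proof builds on the $\ell_\infty$-constrained Lindeberg comparison of Han and Shen. We show that convexity supplies the constraint without any bound on the optimizer, and that exact recovery supplies the required gap in the cost.

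## 1. Introduction

### 1.1. Overview

Consider an unknown matrix $X_0$ of rank $r$, observed through $m$ rank-one measurements. In the *positive semidefinite model* (P), $X_0\succeq0$ is an $n\times n$ matrix over $\mathbb F\in\{\mathbb R,\mathbb C\}$, and one solves
$$\min\ \operatorname{tr}X\quad\text{subject to}\quad X\succeq0,\quad a_i^*Xa_i=a_i^*X_0a_i\ \ (i\le m).\tag{1.1}$$
For $r=1$ this is PhaseLift [CSV13], and for general $r$ it is the covariance sketching program of [CCG15].

In the *bilinear model* (B), $X_0\in\mathbb R^{n_1\times n_2}$, and one solves
$$\min\ \|X\|_{\rm nuc}\quad\text{subject to}\quad \langle a_i^{(1)},Xa_i^{(2)}\rangle=\langle a_i^{(1)},X_0a_i^{(2)}\rangle\ \ (i\le m).\tag{1.2}$$
This is the rank-one projection model of [CZ15]. Lifted blind deconvolution [ARR14] has the same form, with structured measurement vectors.

Put $N=n$ in (P) and $N=n_1+n_2$ in (B). Let $\mathsf M$ be the least $m$ for which $X_0$ is the unique solution. For Gaussian vectors, $\mathsf M=O(rN)$ with high probability [CL14, CCG15, CZ15, KRT17]. Bounds of this order are also known for non-Gaussian vectors, but their constants are unspecified and depend on the distribution.

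**Question 1.** Does $\mathsf M$ concentrate around a deterministic value? Is that value the same for Gaussian vectors, random signs and other entry distributions?

For dense sensing matrices with independent entries, both questions are settled [ALMT14, OT18]. Those results do not apply here. A rank-one sensing matrix has only $N$ independent entries, and its inner product with a low-rank direction is not approximately Gaussian.

### 1.2. Universality of the recovery threshold

Our main result, Theorem 3.1, answers both parts of Question 1 affirmatively. Let $m_G$ be the median of $\mathsf M$ for Gaussian vectors. For every sub-Gaussian entry law and every $X_0$ with delocalized singular vectors,
$$\mathsf M/m_G\to1\quad\text{in probability}.$$
The rank is fixed and arbitrary, and delocalization may be arbitrarily slow. The theorem concerns a fixed signal. We do not evaluate $m_G$ or prove that $m_G/N$ converges.

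### 1.3. Universality of the lifted cost optimum

The starting point is an idea of Han and Shen [HS22]. The minimum of a random cost over an arbitrary set is universal, by Lindeberg's method, once that set obeys an $\ell_\infty$ constraint. Any property detected by a constant gap in the cost is then universal too. For regression estimators, they obtain the constraint by leave-one-out arguments and the gap by Gaussian comparison. For (1.1) and (1.2) we obtain both differently.

- *The constraint.* If a good solution has spikes on a few coordinates, exchangeability gives equally good solutions with spikes on other coordinates. Their average is flat, and convexity keeps it good. Its rank can then be reduced to a constant.
- *The gap.* Exact recovery provides a dual certificate, which confines approximate solutions to its near-null space. That space has small dimension, uniformly over all certificates. A further $\varepsilon N$ measurements then exclude every approximate solution.

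### 1.4. Related literature and non-universality for localized signals

Non-Gaussian recovery guarantees appear in [CCG15, KL18, KS20] and, under $4+\delta$ moments, in [HL26]. They do not identify a sharp constant. Gaussian equivalence for quadratic measurements is known in the different regime $m\asymp n^2$ [BM23, ETZK25]; see also [MW26].

The closest earlier claim is [ASH19, Corollaries 2 and 3]. It asserts that in real model (P) the threshold is $3rn$, for every $X_0$ and every sub-Gaussian entry law. The argument replaces $a_ia_i^*$ by a shifted Gaussian Wigner matrix. Proposition 3.7 shows that this assertion is false as stated: localized signals can be unrecoverable, or recoverable from about $n$ measurements. We use nothing from that paper.

Several ingredients have precedents. Lindeberg's method for optimization goes back to [Cha06], and row-by-row replacement is used in [HL23, MS22]. Large and small coordinates are separated in [OT18], and rank reduction is combined with Lindeberg's method in [MS16]. A universal sharp threshold sequence is established for Ising perceptrons in [NS23].

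### 1.5. Organization

Section 2 states the comparison theorems. Section 3 derives the recovery results and gives the counterexamples. Sections 4 and 5 contain the remaining proofs, and Appendix A collects technical tools.

### 1.6. Notation

We write $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}X^*Y$ and $\operatorname{herm}(X)=(X+X^*)/2$. The Euclidean and Frobenius norms are $\|\cdot\|$, and $X_j$ is the $j$-th row of $X$. The average over $i\le m$ is $\operatorname{Av}$, and $|w|_p=(\operatorname{Av}|w_i|^p)^{1/p}$.

"Whp" means with probability tending to one. Constants $c,C$ may depend on $r$, the entry laws, the bounds on the dimension ratios, and parameters that have been fixed. They never depend on $N$.

## 2. Universality of the lifted cost optimum

### 2.1. Basic setup and assumptions

We first write both programs in one form. In (P), let $W_0=X_0$, let $U\in\mathbb F^{N\times r}$ be an orthonormal basis of its range, and put $a_i'=a_i''=a_i$.

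In (B), let $a_i=(a_i^{(1)},a_i^{(2)})$, $a_i'=(a_i^{(1)},0)$ and $a_i''=(0,a_i^{(2)})$. Given the compact singular value decomposition $X_0=U_1\Sigma U_2^*$, put
$$U=\frac1{\sqrt2}\binom{U_1}{U_2},\qquad W_0=2U\Sigma U^*.$$
We call $W_0$ the lift of $X_0$. Any $W\succeq0$ with upper right block $X_0$ satisfies
$$\operatorname{tr}W-2\|X_0\|_{\rm nuc}=\Big\langle W,\begin{pmatrix}I&-U_1U_2^*\\-U_2U_1^*&I\end{pmatrix}\Big\rangle\ge0.\tag{2.1}$$
Equality forces the range of $W$ into that of $U$, and hence $W=W_0$. The same holds for any matrix and its lift.

Put $M_i=\operatorname{herm}(a_i'a_i''^*)$ and $\mathcal A(H)=(\langle M_i,H\rangle)_{i\le m}$. In both models, $X_0$ is recovered if and only if $W_0$ is the unique solution of
$$\min\{\operatorname{tr}W:\ W\succeq0,\ \mathcal A(W)=\mathcal A(W_0)\}.$$

**Assumption A (Proportional regime).** The rank $r$ is fixed, $N\to\infty$, and $m\asymp N$. In (B), $n_1\asymp n_2$.

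**Assumption B (Measurements).** Let $\xi$ be a fixed real sub-Gaussian variable with mean $0$ and variance $1$. The entries of the $a_i$ are independent copies of $\xi$. If $\mathbb F=\mathbb C$, their real and imaginary parts are independent copies of $\xi/\sqrt2$.

**Assumption C (Delocalization).** $U$ is deterministic and $\max_j\|U_j\|\to0$.

Let $A$ be the matrix with rows $a_i^*$. Put $g_i=U^*a_i$ in (P) and $g_i=(U^*a_i',U^*a_i'')$ in (B). By the Lindeberg–Feller theorem, $g_i$ converges in law to a nondegenerate Gaussian vector.

Let $P^\perp=I-UU^*$. Every $W\succeq0$ decomposes as
$$W-W_0=S-\operatorname{herm}(UV^*),\qquad S=P^\perp WP^\perp\succeq0,\tag{2.2}$$
and $\operatorname{tr}(W-W_0)=\operatorname{tr}S-\langle U,V\rangle$. Write $\mathcal T(V)=\mathcal A(\operatorname{herm}(UV^*))$. The domain of this real-linear map has real dimension $\mathsf d=rN\dim_{\mathbb R}\mathbb F$. For $R\ge2$, the normalized descent directions form the compact convex set
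$$\mathcal K_R=\{(V,S):\ \|V\|\le R,\ \langle U,V\rangle=1,\ S\succeq0,\ SU=0,\ \operatorname{tr}S\le1\}.$$

Define
$$\rho_i(V,S)=|\mathcal A(S)_i-\mathcal T(V)_i|+\pi_i(V),\qquad \bar\rho=\operatorname{Av}\rho_i,\qquad D(\mathcal S,A)=\min_{\mathcal S}\bar\rho .$$
In (B), $\pi_i=0$. In (P), with $p_i=V^*a_i$,
$$\pi_i(V)=\begin{cases}\min(\langle g_i,p_i\rangle,0)^2/\|g_i\|^2,&g_i\ne0,\\ \|p_i\|^2,&g_i=0.\end{cases}$$
Each $\rho_i$ is convex. The penalty $\pi_i$ vanishes on exact solutions. It is included to control the unbounded dual multipliers in (P).

### 2.2. Universality of the constrained optimum

In this section Assumptions A–C hold, and $A,\tilde A$ are measurement matrices with possibly different entry laws.

**Theorem 2.1.** Fix $R$, $k$ and $\varepsilon>0$. There is $\eta>0$ such that the following holds for large $N$. Let $\mathcal S\subset\mathcal K_R$ be a nonempty compact set whose elements have the form $(V,\Theta\Theta^*)$, where $\Theta\in\mathbb F^{N\times k}$ and
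$$\sum_j\big(\|V_j\|^3+\|\Theta_j\|^3\big)\le\eta.\tag{2.3}$$
Then $|\mathbb ED(\mathcal S,A)-\mathbb ED(\mathcal S,\tilde A)|\le\varepsilon$.

The Frobenius norms are bounded, so a small $\ell_\infty$ bound implies (2.3). This is the analogue for our cost of the comparison inequality in [HS22].

### 2.3. Universality of the unconstrained optimum

**Theorem 2.2.** For every fixed $R$,
$$D(\mathcal K_R,A)-\mathbb ED(\mathcal K_R,\tilde A)\to0\quad\text{in }L^1.$$

No delocalization of the optimizer is assumed, and there is no restriction on its rank.

## 3. Applications to low-rank recovery

### 3.1. The general recovery threshold

Recovery is monotone in $m$. It depends on $W_0$ only through its range, which determines the cone of feasible directions. For Gaussian $\xi$, rotation invariance therefore shows that the law of $\mathsf M$ depends only on the model, the dimensions and $r$. Let $m_G$ be the least $m$ with $\mathbb P(\mathsf M\le m)\ge1/2$ in that case.

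We use one published recovery result. With Gaussian vectors, $CrN$ measurements suffice whp. See [CCG15] for real (P), [KRT17] for complex (P), and [CZ15] for (B). Thus $m_G=O(N)$.

**Theorem 3.1.** Fix $r$ and let $N\to\infty$, with $n_1\asymp n_2$ in (B). Under Assumptions B and C, $\mathsf M/m_G\to1$ in probability.

The theorem follows from Theorem 2.2 and three propositions, proved in Section 5. In each, Assumptions A–C hold and $\varepsilon\in(0,1)$ is fixed.

**Proposition 3.2 (Failure gives zero cost).** There is $R$ such that, for $m\ge(1+\varepsilon)\mathsf d$,
$$\mathbb P\big(\mathsf M>m,\ D(\mathcal K_R,A)>0\big)\to0.$$

**Proposition 3.3 (Success gives a gap).** For every $R$ there is $\delta>0$ such that, for $m_0\ge\mathsf d$ and $m\ge(1+\varepsilon)m_0$,
$$\mathbb P\big(\mathsf M\le m_0,\ D(\mathcal K_R,A)\le\delta\big)\to0.$$
Here $A$ has $m$ rows.

**Proposition 3.4.** Whp, $\mathsf M>(1-\varepsilon)\mathsf d$.

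*Proof of Theorem 3.1.* Consider two entry laws, with recovery times $\mathsf M$ and $\tilde{\mathsf M}$. Let $(1+\varepsilon)\mathsf d\le m=O(N)$. We claim that, along any subsequence,
$$\liminf\mathbb P(\mathsf M>m)>0\quad\Longrightarrow\quad\mathbb P\big(\tilde{\mathsf M}>m/(1+\varepsilon)\big)\to1.\tag{3.1}$$
By Proposition 3.2, $D(\mathcal K_R,A)=0$ with probability bounded below. Theorem 2.2 then gives $\mathbb ED(\mathcal K_R,\tilde A)\to0$. Proposition 3.3, with $m_0=\lfloor m/(1+\varepsilon)\rfloor$, proves the claim.

For the upper bound, take the second law Gaussian and $m=\lceil(1+\varepsilon)\max(m_G,\mathsf d)\rceil$. The conclusion of (3.1) contradicts the definition of $m_G$, so $\mathsf M\le m$ whp. Proposition 3.4 also gives $\mathsf d\le m_G/(1-\varepsilon)$ for large $N$.

For the lower bound, take the first law Gaussian. If $m_G-1\ge(1+\varepsilon)\mathsf d$, apply (3.1) with $m=m_G-1$. Otherwise apply Proposition 3.4. In either case, the recovery time for the second law is whp at least $\frac{1-\varepsilon}{1+\varepsilon}(m_G-1)$. Let $\varepsilon\downarrow0$. ∎

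### 3.2. Example I: PhaseLift

Taking $r=1$ in (P) gives the following.

**Corollary 3.5.** Let $x\in\mathbb F^n$ satisfy $\|x\|_\infty/\|x\|\to0$, let Assumption B hold, and fix $\varepsilon>0$. Whp, PhaseLift recovers $xx^*$ from $(1+\varepsilon)m_G$ measurements and fails to recover it from $(1-\varepsilon)m_G$.

In particular, for such signals, random signs need the same number of measurements as Gaussian vectors, to first order.

### 3.3. Example II: Rank-one projections

In model (B), the gap also gives stability at every oversampling ratio above the threshold.

**Corollary 3.6.** In (B), suppose Assumptions A–C hold and $m\ge(1+\varepsilon)m_G$. Whp, every $X$ with $\|X\|_{\rm nuc}\le\|X_0\|_{\rm nuc}$ satisfies
$$\|X-X_0\|_{\rm nuc}\le C\operatorname{Av}\big|\langle a_i^{(1)},(X-X_0)a_i^{(2)}\rangle\big|.$$

### 3.4. Non-universality for localized signals

Assumption C cannot be omitted.

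**Proposition 3.7.** Consider real model (P) with $X_0=\sum_{j\le r}e_je_j^*$.

1. If $\xi$ is a random sign and $r=1$, then $\mathsf M=\infty$.
2. If $\xi$ is symmetric on $\{0,\pm p^{-1/2}\}$ with $\mathbb P(\xi\neq0)=p\in(0,1)$, then $\mathsf M\le(1+o_{\mathbb P}(1))\,n/(1-p)^r$.

For $r\ge2$ and small $p$, the second bound lies below $m_G\ge(1-o(1))rn$ by a constant factor.

*Proof.* In the first case, $e_2e_2^*$ has the same trace and measurements as $X_0$.

In the second case, the first $r$ entries of $a_i$ vanish with probability $(1-p)^r$. Each such measurement forces $Xa_i=0$. A vector with i.i.d. entries lies in a given subspace of codimension $j$ with probability at most $q^j$, where $q<1$ is the largest atom of $\xi$ [Odl88]. Hence $n+O_{\mathbb P}(1)$ such vectors span the last $n-r$ coordinates. This confines $X$ to its leading $r\times r$ block.

That block is determined by measurements whose first $r$ entries are proportional to $e_j$ or $e_j+e_l$. Each of these patterns has a fixed positive probability. ∎

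## 4. Proofs for Section 2

### 4.1. Continuity and concentration

Put $\kappa=\|A\|_{\rm op}^2/m$. It has bounded expectation and is bounded whp, by Lemma A.1. Cauchy–Schwarz gives
$$|\mathcal A(H)|_1\le\kappa\|H\|_{\rm nuc},\qquad|\bar\rho(V,S)-\bar\rho(V',S')|\le C\kappa\big(\|V-V'\|+\|S-S'\|_{\rm nuc}\big)\tag{4.1}$$
for bounded $V,V'$. For the penalty we used that $\sqrt{\pi_i}$ is $1$-Lipschitz in $p_i$. Sub-Gaussianity also gives, for each $q$,
$$\sup_{\|V\|\le R,\ S\succeq0,\ \operatorname{tr}S\le1}\|\rho_i(V,S)\|_{L^q}\le C_q.\tag{4.2}$$

**Lemma 4.1.** For every nonempty compact $\mathcal S\subset\mathcal K_R$ and $q\ge2$,
$$\|D(\mathcal S,A)-\mathbb ED(\mathcal S,A)\|_{L^q}\le C_qm^{-1/2}.$$

*Proof.* Let $Z=\min\sum_l\rho_l$ and $Z_i=\min\sum_{l\ne i}\rho_l$. Then $0\le Z-Z_i\le\rho_i(V^{(i)},S^{(i)})$, where $(V^{(i)},S^{(i)})$ attains $Z_i$ and is independent of $a_i$. By (4.2), the Doob martingale differences of $Z$ are bounded in $L^q$. Apply Burkholder's inequality. ∎

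### 4.2. Proof of Theorem 2.1

**Step 1: Discretization.** Choose a $\zeta$-net of the admissible pairs $(V,\Theta)$, of size at most $e^{C_\zeta N}$. For $b>0$, put
$$F_b=-b^{-1}\log\sum_{\rm net}\exp\Big(-b\sum_i\rho_i\Big).$$
By (4.1), $|\mathbb EF_b/m-\mathbb ED(\mathcal S,A)|\le C\zeta+C_\zeta/b$, and likewise for $\tilde A$.

We replace the rows of $A$ by those of $\tilde A$ one at a time. Condition on all rows but one, and let $\mathbb G$ be their Gibbs average over the net. The remaining row $a$ enters $F_b$ through the additive term
$$h(a)=-b^{-1}\log\mathbb G(e^{-b\rho}).$$
It suffices to show that $|\mathbb Eh(a)-\mathbb Eh(\tilde a)|$ is small, uniformly in $\mathbb G$.

**Step 2: Smoothing.** For $T>0$, let $\varphi(u)=-b^{-1}\log(u+e^{-bT})$. Jensen's inequality gives $0\le h\le\mathbb G(\rho)$, so $\mathbb Eh^2\le C$. Therefore
$$\mathbb E\big|h-\varphi(\mathbb G(e^{-b\rho}))\big|\le\mathbb E(h-T)_++b^{-1}\log2\le C/T+1/b.$$

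Put $\Phi=[U,V,\Theta]$. The cost $\rho$ is a fixed function of $\omega=(\Phi^*a',\Phi^*a'')$, and it is continuous where $g\ne0$. For large $t$ and $N$, the event $\{\|\omega\|\le t,\ \|g\|\ge1/t\}$ has probability arbitrarily close to one, uniformly in $\Phi$ and for both laws.

Hence there is a fixed smooth, compactly supported $f$ with values in $[0,1]$ such that $\mathbb E|f(\omega)-e^{-b\rho}|\le e^{-bT}$ for all admissible $\Phi$ and both laws. Since $|\varphi'|\le e^{bT}/b$, the function $h_0=\varphi(\mathbb G(f(\omega)))$ satisfies
$$\mathbb E|h-h_0|\le C/T+2/b.$$

**Step 3: Replacement.** Let $\partial_j$ differentiate in the real or imaginary part of the $j$-th entry of $a$. For $l\le3$ we have $|\partial_j^l\mathbb G(f)|\le C_f\mathbb G(\|\Phi_j\|^l)$. The chain rule and Jensen's inequality give
$$|\partial_j^3h_0|\le C_{b,T,f}\,\mathbb G(\|\Phi_j\|^3).$$
By (2.3) and Assumption C, these bounds sum to at most $C_{b,T,f}(\eta+o(1))$. Lemma A.1(c) bounds $|\mathbb Eh_0(a)-\mathbb Eh_0(\tilde a)|$ by a multiple of this sum.

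Choose $\zeta$, $T$, $b$, $f$ and $\eta$ in that order. ∎

### 4.3. Proof of Theorem 2.2

Fix a small $\eta>0$. For $(V,S)\in\mathcal K_R$, let $w_j=\|V_j\|^2+S_{jj}$, so that $\sum_jw_j\le R^2+1$. Put
$$\mathcal K(J,\eta)=\{(V,S)\in\mathcal K_R:\ w_j\le\eta\text{ for all }j\notin J\}.$$

**Step 1: Fixing the spikes.** The sets $\mathcal K(J,\eta)$ with $|J|\le(R^2+1)/\eta$ cover $\mathcal K_R$. There are polynomially many of them. By Lemma 4.1 with $q$ large, the expected maximal deviation of their optima from the means tends to zero. So some deterministic $J$ of this size satisfies
$$\mathbb ED(\mathcal K(J,\eta),A)\le\mathbb ED(\mathcal K_R,A)+o(1).$$

**Step 2: Moving the spikes.** Let $J'$ be disjoint from $J$ and of the same size. In (B), require it to have the same number of coordinates in each block. We claim that
$$\mathbb ED(\mathcal K(J',2\eta),A)\le\mathbb ED(\mathcal K(J,\eta),A)+o(1).\tag{4.3}$$

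Exchange the coordinates in $J$ and $J'$, respecting the blocks. This preserves the law of $A$ and turns $U$ into a frame $U'$. Assumption C gives $\|U'-U\|\to0$. The expected optimum for $J$ and $U$ thus equals that for $J'$ and $U'$. It remains to replace $U'$ by $U$, first in the cost and then in the constraints.

In (B), the cost changes by at most $C\kappa\|U-U'\|$. In (P), we must also treat the penalty. Put $g_i'=U'^*a_i$. Call row $i$ *bad* if one of $g_i,g_i'$ vanishes, or if their unit directions differ by more than $s_N$. Since $g_i$ is asymptotically Gaussian and $g_i-g_i'\to0$ in probability, we can choose $s_N\to0$ with $\mathbb P(\text{bad})\to0$.

Take a minimizer of the $U'$-cost summed over the good rows. On a good row, $\sqrt{\pi_i}$ changes by at most $s_N\|p_i\|$. So these rows change the average cost by $o(1)\kappa$. Given the set of bad rows, the minimizer is independent of those rows. By (4.2) and Cauchy–Schwarz, their expected contribution is at most $C\,\mathbb P(\text{bad})^{1/2}$.

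To restore the constraints, replace $S$ by $P^\perp SP^\perp$. Add an $o(1)$ multiple of $U$ to $V$ so that $\langle U,V\rangle=1$, and shrink $V$ slightly toward $U/r$ so that $\|V\|\le R$. These changes are $o(1)$ in the norms of (4.1). This proves (4.3).

**Step 3: Averaging.** Apply (4.3) to $\lceil1/\eta\rceil$ disjoint sets $J'$, and average the minimizers. By convexity, the average lies in $\mathcal K_R$ and has expected cost at most $\mathbb ED(\mathcal K_R,A)+o(1)$. Each coordinate belongs to at most one of the sets $J'$. Hence the average satisfies $\max_jw_j\le C\eta$.

Lemma A.2 replaces its $S$-component by $\Theta\Theta^*$, with $\Theta\in\mathbb F^{N\times k}$. This increases the cost by at most $C\kappa k^{-1/2}$, and the left side of (2.3) is at most $C\sqrt\eta$. Let $\mathcal S$ be the set of all elements of $\mathcal K_R$ with such a representation.

Given $\varepsilon$, choose $k$ large and then $\eta$ small. Theorem 2.1 yields
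$$\mathbb ED(\mathcal K_R,\tilde A)\le\mathbb ED(\mathcal S,\tilde A)\le\mathbb ED(\mathcal S,A)+\varepsilon\le\mathbb ED(\mathcal K_R,A)+2\varepsilon+o(1).$$
Exchange $A$ and $\tilde A$, and apply Lemma 4.1. ∎

## 5. Proofs for Section 3

### 5.1. Measurements of tangent directions

Let $H^\circ$ be the off-diagonal part of $H$ in (P), and its two off-diagonal blocks in (B).

**Lemma 5.1.** For $c_0,C_0>0$ there is $c>0$ such that every fixed Hermitian $H$ with $\|H^\circ\|\ge c_0$ and $\|H\|_{\rm nuc}\le C_0$ satisfies, for every $m$,
$$\mathbb P(|\mathcal A(H)|_1\le c)\le e^{-cm}.$$

*Proof.* The off-diagonal monomials in $a_i$ are orthogonal to one another and to the diagonal ones. Thus $\mathbb E\langle M_i,H\rangle^2\ge c\|H^\circ\|^2$. Also $\|\langle M_i,H\rangle\|_{L^4}\le C\|H\|_{\rm nuc}$. Apply the Paley–Zygmund inequality and a binomial tail bound. ∎

Write $\mathcal T(V)_i=\langle x_i,V\rangle$, where $x_i=M_iU$. Subspaces of $\mathbb F^{N\times r}$ and their dimensions are taken over $\mathbb R$.

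**Lemma 5.2.** For $\delta,p>0$ there is $c>0$ such that, for large $N$, every subspace $F$ of codimension at least $\delta N$ satisfies
$$\mathbb P\big(\operatorname{dist}(x_1,F)\le c\sqrt N\big)\le p.$$

*Proof.* We have $x_1=x(g_1)$, where $x(\theta)=a_1\theta^*$ in (P) and $x(\theta',\theta'')=(a_1'\theta''^*+a_1''\theta'^*)/2$ in (B). Let $Q$ project onto $F^\perp$.

The map $\theta\mapsto\|Qx(\theta)\|^2$ is a quadratic form in boundedly many real variables. By Lemma A.1(b), its matrix is whp within $o(N)$ of its mean. The mean is positive semidefinite, with trace at least $c\operatorname{tr}Q\ge c\delta N$.

Thus, for some deterministic unit vector $v$, whp $\|Qx_1\|^2\ge c\delta N\langle v,g_1\rangle^2-o(N)\|g_1\|^2$. The claim follows because $g_1$ is asymptotically Gaussian. ∎

**Lemma 5.3.** Suppose $m\ge\mathsf d$. For $\delta,\eta,R>0$ there is $\gamma>0$ such that whp, for every $w\in\mathbb R^m$, the set
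$$\{V:\ \|V\|\le R,\ |\mathcal T(V)-w|_1\le\gamma\}$$
can be covered by $e^{\delta N}$ balls of radius $\eta$.

*Proof.* We first show that, for every $\delta'>0$, whp at most $\delta'N$ singular values of $\mathcal T:\mathbb F^{N\times r}\to(\mathbb R^m,|\cdot|_2)$ lie below some $c(\delta')>0$.

Reveal $x_1,\dots,x_{\mathsf d}$ in order. Keep a vector if its distance from the span of those already kept is at least $c\sqrt N$. For small $c$, Lemma 5.2 shows that whp at least $\mathsf d-\delta'N/2$ vectors are kept.

The Gram matrix of the kept vectors, divided by $N$, has determinant at least $c^{2\mathsf d}$ and, whp, trace at most $CN$. If $j$ of its eigenvalues are below $t<1$, the arithmetic–geometric mean inequality gives $c^{2\mathsf d}\le t^jC^N$. For small $t$ this forces $j\le\delta'N/2$, as required.

Now let $V$ belong to the displayed set. The set $I=\{i:|\mathcal T(V)_i-w_i|>\sqrt\gamma\}$ has size at most $\sqrt\gamma m$. Deleting these rows creates at most $|I|$ further singular values below $c(\delta')$. So all $V$ with the same $I$ lie within $2\sqrt\gamma/c(\delta')$ of an affine space of dimension at most $\delta'N+|I|$. Cover these spaces and sum over $I$, choosing first $\delta'$ and then $\gamma$ small. ∎

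Let $\mathcal V$ be the orthogonal complement of the kernel of $V\mapsto\operatorname{herm}(UV^*)$ in (P). In (B), use the kernel of $V\mapsto\operatorname{herm}(UV^*)^\circ$. Explicitly,
$$\mathcal V=\{V:\ U^*V\text{ is Hermitian}\}\ \text{ in (P)},\qquad\mathcal V=\Big\{\tbinom{V^{(1)}}{V^{(2)}}:\ U_1^*V^{(1)}=V^{(2)*}U_2\Big\}\ \text{ in (B)}.$$
Since $U\in\mathcal V$, projection onto $\mathcal V$ preserves both $\mathcal T(V)$ and $\langle U,V\rangle$.

Splitting $V$ along the singular spaces of $X_0$ and their complements gives $\|\operatorname{herm}(UV^*)^\circ\|\ge c\|V\|$ on $\mathcal V$. In (P), this uses that the diagonal of $UV^*$ has norm at most $\max_j\|U_j\|\cdot\|V\|$.

**Lemma 5.4.** If $m\ge(1+\varepsilon)\mathsf d$, then whp $|\mathcal T(V)|_1\ge c\|V\|$ for all $V\in\mathcal V$.

*Proof.* Consider the unit vectors of $\mathcal V$ with $|\mathcal T(V)|_1\le\gamma$ on the first $\mathsf d$ rows. By Lemma 5.3, they have a $2\eta$-net of size $e^{\delta N}$, consisting of such vectors and determined by those rows.

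For small $\delta$, Lemma 5.1 and a union bound show that every net point has $|\mathcal T(V)|_1>c$ on the remaining rows. For small $\eta$, (4.1) extends this bound, with $c/2$, to the whole set. ∎

*Proof of Proposition 3.2.* Suppose $W\ne W_0$ is feasible and $\operatorname{tr}W\le\operatorname{tr}W_0$. Use (2.2), and project $V$ onto $\mathcal V$. Then $\mathcal A(S)=\mathcal T(V)$ and $t:=\langle U,V\rangle\ge\operatorname{tr}S$. Lemma 5.4 and (4.1) give $\|V\|\le Ct$.

If $t=0$, then $S=0$ and $V=0$. This gives $W=W_0$, directly in (P) and by (2.1) in (B). Hence $t>0$, and $(V,S)/t\in\mathcal K_R$ for a constant $R$.

It remains to check the penalty in (P). We have $\langle g_i,p_i\rangle=a_i^*Sa_i\ge0$. If $g_i=0$, then $a_i^*Wa_i=0$, so $(W-W_0)a_i=0$. Multiplying by $U^*$ gives $p_i=0$. Thus every $\pi_i$ vanishes. ∎

### 5.2. Dual certificates

**Lemma 5.5.** There are $c_1,C,L_0>0$ such that whp the following holds on $\{\mathsf M\le m\}$. For every $L\ge L_0$ there are $\lambda\in[-L,L]^m$ and $\tau\ge0$ such that $Y=\tau I+\operatorname{Av}\lambda_iM_i$ satisfies:

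1. $Y\succeq-(C/L)I$.
2. $\langle Y,S\rangle\le L\bar\rho(V,S)+C\sqrt{\bar\rho(V,S)}$ for all $(V,S)\in\mathcal K_R$.
3. At least $c_1m$ indices have $\lambda_i\le-c_1$ in (P), and $|\lambda_i|\ge c_1$ in (B).

*Proof.* **Step 1: Separation.** Let $B_0=\{i:g_i=0\}$ in (P) and $B_0=\emptyset$ in (B). Whp $|B_0|=o(m)$. Let $E$ be the orthogonal complement of $\{a_i:i\in B_0\}$, which contains the range of $U$.

Consider $H=S-\operatorname{herm}(UV^*)$, where the columns of $V$ lie in $E$, and $S\succeq0$ has range exactly $E\cap\operatorname{range}(U)^\perp$. By the Schur complement criterion, $W_0+sH\succeq0$ for small $s>0$. Also $\mathcal A(H)$ vanishes on $B_0$. Optimality of $W_0$ therefore keeps the origin out of the convex set of all vectors
$$\big(\mathcal A(H)_{B_0^c},\ \operatorname{tr}H+s\big),\qquad s>0.$$

Separation gives $(\lambda^0,\tau)\ne0$, with $\tau\ge0$ and $\lambda^0$ supported on $B_0^c$. The matrix $Y^0=\tau I+\operatorname{Av}\lambda_i^0M_i$ is positive semidefinite on $E$, and the columns of $Y^0U$ lie in $E^\perp$. Taking the trace of $U^*Y^0U=0$ gives
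$$r\tau+\operatorname{Av}\lambda_i^0\langle M_i,UU^*\rangle=0.\tag{5.1}$$

**Step 2: Model (B).** Normalize so that $\tau+|\lambda^0|_1=1$. Fix $i$, and apply Lemma A.3(b) in each block with $B=\{i\}$. This gives $s$ with $\|s\|\le C$, $s^*M_is=-m\operatorname{sign}\lambda_i^0$, and $|s^*M_js|\le C$ for $j\ne i$. The inequality $s^*Y^0s\ge0$ yields $|\lambda_i^0|\le C$.

Whp $\operatorname{Av}\|g_i\|^4\le C$. So (5.1) gives $\tau\le C|\lambda^0|_2$, and the normalization forces $|\lambda^0|_2\ge c$. Together with the bound on $\lambda^0$, this proves (3).

Take $\lambda=\lambda^0$. Then $Y\succeq0$ and $YU=0$. Consequently,
$$\langle Y,S\rangle=\tau(\operatorname{tr}S-1)+\operatorname{Av}\lambda_i\big(\mathcal A(S)_i-\mathcal T(V)_i\big)\le L\bar\rho .$$

**Step 3: Bounds in model (P).** Put $y_i=\lambda_i^0g_i$ outside $B_0$. By Step 1, we can define $y_i\in\mathbb F^r$ on $B_0$ so that
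$$\tau U+\operatorname{Av}a_iy_i^*=0.\tag{5.2}$$
Let $\delta_0$ be as in Lemma A.3. Fix $\eta_0\in(0,1)$ such that $B=\{i:\|g_i\|<\eta_0\}$ has size at most $\delta_0m/2$ whp. Apply Lemma A.3(a) to the columns of (5.2):
$$(\operatorname{Av}\|y_i\|^2)^{1/2}\le C\big(\tau+\operatorname{Av}\|y_i\|\mathbf 1_{i\notin B}\big).$$
The expression in parentheses on the right is positive, since otherwise $(\lambda^0,\tau)=0$. Normalize it to equal $1$.

For $i\notin B_0$, Lemma A.3(b) gives $s$ with $\|s\|\le C$ such that $a_j^*s$ equals $\sqrt m$ at $j=i$, vanishes on $B\setminus\{i\}$, and is bounded elsewhere. Then $s\in E$, and $s^*Y^0s\ge0$ gives $\lambda_i^0\ge-C$.

Write $u_-=\max(-u,0)$ and $u_+=\max(u,0)$. By (5.1),
$$2\operatorname{Av}(\lambda_i^0)_-\|g_i\|^2=r\tau+\operatorname{Av}|\lambda_i^0|\|g_i\|^2\ge\eta_0 .$$
Cauchy–Schwarz and the bound $(\lambda_i^0)_-\le C$ now show that at least $c_1m$ multipliers are at most $-c_1$.

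**Step 4: Truncation in model (P).** Let $B_L=B_0\cup\{i:\lambda_i^0>L\}$. Define $\lambda_i=L$ on $B_L$ and $\lambda_i=\lambda_i^0$ elsewhere. For $L$ large, $\lambda\in[-L,L]^m$ and (3) holds.

If $i\in B_L\setminus B$, then $\|y_i\|\ge L\eta_0$. We can therefore fix a large $L_0$ with $|B_{L_0}|\le\delta_0m$.

Let $L\ge L_0$ and let $s$ be a unit vector. Put $e=(As)\mathbf 1_{B_L}$ and $t=|e|_2\le C$. By Lemma A.3(b), there is $s_1$ with $As_1=e$ on $B_{L_0}$ and $\|s_1\|\le Ct$. For $s_0=s-s_1$, the vector $As_0$ vanishes on $B_L$. Thus $s_0^*Ys_0=s_0^*Y^0s_0\ge0$.

Compare $s^*Ys$ with $s_0^*Ys_0$. The rows in $B_L$ add $Lt^2$, and those in $B_{L_0}\setminus B_L$ add nothing. The other rows have weights bounded independently of $L$. Together with $\tau I$, they change the value by at most $Ct$. Hence
$$s^*Ys\ge Lt^2-Ct\ge-C^2/(4L),$$
which proves (1).

Finally, (5.2) gives $\operatorname{Av}\langle y_i,p_i\rangle=-\tau$. For every $i$,
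$$\langle y_i,p_i\rangle-\lambda_i\langle g_i,p_i\rangle\ge-\|y_i\|\sqrt{\pi_i}.$$
Indeed, outside $B_0$ the left side equals $(\lambda_i^0-L)_+\langle g_i,p_i\rangle$. On $B_0$ the inequality is Cauchy–Schwarz. Averaging gives $\operatorname{Av}\lambda_i\mathcal T(V)_i\le-\tau+C\sqrt{\bar\rho}$. Since $\operatorname{tr}S\le1$, this proves (2). ∎

*Proof of Proposition 3.4.* Let $m=\lfloor(1-\varepsilon)\mathsf d\rfloor$. Let $F_i$ be the span of $U$, the $x_j$ with $j\ne i$, and the matrices $a_jz^*$ with $j\in B_0\setminus\{i\}$ and $z\in\mathbb F^r$. This space is independent of $a_i$, and whp its codimension is at least $\varepsilon N/2$.

By Lemma 5.2 and Markov's inequality, whp only $o(m)$ indices have $x_i\in F_i$. On $\{\mathsf M\le m\}$, Step 1 above shows that $\lambda_i^0\ne0$ implies $x_i\in F_i$. But Steps 2 and 3 give at least $c_1m$ nonzero multipliers. ∎

### 5.3. The lower spectral edge

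**Lemma 5.6.** For every $c_1,\delta>0$ there is $\gamma>0$ with the following property. For each fixed $L$, whp every $\lambda\in[-L,L]^m$ satisfying Lemma 5.5(3) gives a matrix $Z=\operatorname{Av}\lambda_iM_i$ with at most $\delta N$ eigenvalues within $\gamma$ of its smallest one.

*Proof.* An $\ell_\infty$-net of these $\lambda$ with mesh $1/N$ has size $e^{O(N\log N)}$, and rounding changes $Z$ by $O(1/N)$ in norm. It therefore suffices to treat a fixed $\lambda$, with failure probability $O(e^{-N^{3/2}})$ on the event that $\|A\|_{\rm op}\le C\sqrt N$. We may assume $\delta$ is small. Put $d=\lfloor\delta N/2\rfloor$.

*Model (P).* Choose a set $I$ of $d$ indices with $\lambda_i\le-c_1$. Let $Z'$ be $Z$ with these terms removed. Let $Q$ project onto the eigenvectors for the $d$ smallest eigenvalues of $Z'$.

Write $z_1\le z_2\le\cdots$ for the eigenvalues of $Z$. By interlacing, those $d$ eigenvalues of $Z'$ are at most $z_{2d}$. Since $Q$ is independent of the rows in $I$, Lemma A.1(b) gives $\sum_{i\in I}\|Qa_i\|^2\ge d^2/2$, except with probability $2e^{-cd^2}$. Thus
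$$z_1\le\operatorname{tr}(QZ)/d\le z_{2d}-c_1d/(2m).$$

*Model (B).* Write $A=[A^{(1)},A^{(2)}]$ and $K=A^{(1)*}\operatorname{diag}(\lambda)/m$. The nonzero eigenvalues of $Z$ are $\pm\sigma_j/2$, where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $X=KA^{(2)}$. Condition on $A^{(1)}$. Whp, simultaneously for all admissible $\lambda$, we have $\|K\|\ge c$ and $\|K\|_{\rm op}\le CL/\sqrt N$.

Let $G$ consist of $l$ columns of $A^{(2)}$, and let $Q$ be a projection independent of $G$. By Lemma A.1(b), except with probability $2e^{-c_LN^{1.8}}$,
$$\|QKG\|^2\ge l\|QK\|^2-N^{0.9}.\tag{5.3}$$
Taking $G=A^{(2)}$ and $Q=I$ gives $\sigma_1\ge c$.

Now let $G$ be the last $d$ columns, and write $X=[X',KG]$. Let $Q$ project onto the top $d$ left singular vectors of $X'$. Interlacing gives $\|QX'\|^2\ge d\sigma_{2d}^2$, and hence $\|QK\|^2\ge cd\sigma_{2d}^2/N$. By (5.3),
$$\sigma_1^2\ge\|QX\|^2/d\ge(1+c\delta)\sigma_{2d}^2-o(1).$$
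Since $\sigma_1\ge c$, it follows that $\sigma_1-\sigma_{2d}\ge c'\delta$. In both models the resulting gap is independent of $L$. ∎

### 5.4. Proof of Proposition 3.3

Call the first $m_0$ rows *old* and the others *new*. There are at least $\varepsilon N$ new rows. An average over either group is at most a constant times the average over all rows, for nonnegative summands.

Work on $\{\mathsf M\le m_0\}$, and suppose $(V,S)\in\mathcal K_R$ has $\bar\rho\le\delta$. We use small parameters $\eta_1,\eta_2,\delta_1,\delta_2$, chosen at the end.

**Step 1: Confining $S$.** Apply Lemma 5.5 to the old rows, and Lemma 5.6 with parameter $\delta_1$ and gap $\gamma_1$. For large $L$, the certificate $Y$ has at most $\delta_1N$ eigenvalues below $\gamma_1/2$. Here we use that its smallest eigenvalue is at least $-C/L$.

Let $Q$ project onto the corresponding eigenspace, which depends only on the old rows. Lemma 5.5(1)–(2) gives
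$$\frac{\gamma_1}2\operatorname{tr}((I-Q)S)\le\frac CL+CL\delta+C\sqrt\delta.$$
Choose $L$ large and then $\delta$ small. Since $S\succeq0$ and $\operatorname{tr}S\le1$, we obtain
$$\|S-QSQ\|_{\rm nuc}\le2\sqrt{\operatorname{tr}((I-Q)S)}\le\eta_1.$$

**Step 2: A small net.** Let $k=\lceil\eta_1^{-2}\rceil$. Consider the matrices $\Theta\Theta^*$ with
$$\Theta\in\mathbb F^{N\times k},\qquad Q\Theta=\Theta,\qquad\|\Theta\|\le1,\qquad\|U^*\Theta\|^2\le1/4.$$
They have a nuclear norm $\eta_1$-net of size at most $(C/\eta_1)^{2k\delta_1N}$.

Because $SU=0$, we have $\operatorname{tr}(U^*QSQU)\le\eta_1$. Apply Lemma A.2 to $QSQ$ and use (4.1). This gives a net point $S_0$ with $|\mathcal A(S-S_0)|_1\le C\eta_1$ on both groups of rows. In particular, on the old rows,
$$|\mathcal T(V)-\mathcal A(S_0)|_1\le C(\eta_1+\delta).$$

Suppose this bound is at most the constant $\gamma_2$ that Lemma 5.3 gives for $(\delta_2,\eta_2,R)$. For each $S_0$, the admissible $V$ then have a $2\eta_2$-net of size $e^{\delta_2N}$. We take its points $V_0$ to satisfy $\|V_0\|\le R$ and $\langle U,V_0\rangle=1$.

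We have constructed a family of matrices $H_0=S_0-\operatorname{herm}(UV_0^*)$, determined by the old rows, of size at most
$$e^{\delta_2N}(C/\eta_1)^{2k\delta_1N}.\tag{5.4}$$
One member satisfies, on the new rows,
$$|\mathcal A(H_0)|_1\le C(\eta_1+\eta_2+\delta).\tag{5.5}$$

**Step 3: Using the new rows.** Every member of the family has $\|H_0\|_{\rm nuc}\le C$ and $\langle H_0,UU^*\rangle\le-3/4$. We check that $\|H_0^\circ\|\ge c$.

In (P), the diagonal of $UU^*$ has operator norm $o(1)$. Hence $\langle H_0,(UU^*)^\circ\rangle\le-1/2$.

In (B), put $U_-=2^{-1/2}\binom{U_1}{-U_2}$. Then $U_-^*U=0$ and $(UU^*)^\circ=(UU^*-U_-U_-^*)/2$. Since $S_0\succeq0$, it follows that $\langle H_0,(UU^*)^\circ\rangle\le-3/8$.

Lemma 5.1 therefore applies, with a constant $c_2$ depending only on $R$, $r$ and $\xi$. Conditionally on the old rows, each member has $|\mathcal A(H_0)|_1>c_2$ on the new rows, except with probability $e^{-c_2\varepsilon N}$.

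Choose the parameters in this order:

1. Take $\delta_2=c_2\varepsilon/4$, and take $\eta_2$ so that its contribution to (5.5) is below $c_2/2$. These fix $\gamma_2$.
2. Take $\eta_1$ small relative to $c_2$ and $\gamma_2$. This fixes $k$.
3. Take $\delta_1$ so that (5.4) is at most $e^{c_2\varepsilon N/2}$.
4. Take $L$ as in Step 1, and then $\delta\le\eta_1$ sufficiently small.

A union bound now shows that whp no member of the family satisfies (5.5). ∎

### 5.5. Proof of Corollary 3.6

Take $R$ large. Theorem 3.1 and Propositions 3.3 and 3.4 give $D(\mathcal K_R,A)>\delta$ whp. They also show that Lemma 5.4 applies.

Lift $X$, use (2.2), and project $V$ onto $\mathcal V$. Put $t=\langle U,V\rangle\ge\operatorname{tr}S$ and $e=|\mathcal A(S)-\mathcal T(V)|_1$. Lemma 5.4 gives $\|V\|\le C_1(t+e)$, with $C_1$ independent of $R$.

If $t>e$ and $R\ge2C_1$, then $(V,S)/t\in\mathcal K_R$, so $e\ge\delta t$. In every case, $t\le Ce$. Finally, $X-X_0$ is the upper right block of $S-\operatorname{herm}(UV^*)$. Its nuclear norm is therefore at most $C(t+\|V\|)\le Ce$. ∎

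## Appendix A. Technical tools

**Lemma A.1.** The following standard facts hold under Assumptions A and B. Complex vectors are treated through their real and imaginary parts.

(a) [Ver18] We have $\mathbb E\|A\|_{\rm op}^2\le CN$. Whp, $\|A\|_{\rm op}\le C\sqrt N$, and in (B) every $\|a_i^{(1)}\|^2$ is at least $n_1/2$.

(b) (Hanson–Wright inequality, [RV13]) If $z$ has independent, centered, uniformly sub-Gaussian entries, then
$$\mathbb P\big(|z^*Kz-\mathbb Ez^*Kz|>t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\|K\|^2},\frac t{\|K\|_{\rm op}}\Big\}\Big).$$

(c) (Lindeberg principle, [Cha06]) Let $z,\tilde z$ have independent real coordinates, with matching first two moments and bounded third absolute moments. If $f$ is $C^3$, then
$$|\mathbb Ef(z)-\mathbb Ef(\tilde z)|\le C\sum_j\|\partial_j^3f\|_\infty.$$

The next lemma is the usual Gaussian rank reduction.

**Lemma A.2.** Let $S\succeq0$ with $\operatorname{tr}S\le1$, let $A$ be fixed, and put $\kappa=\|A\|_{\rm op}^2/m$. For every $k$ there is $\Theta\in\mathbb F^{N\times k}$, with columns in the range of $S$ and $\|\Theta\|\le1$, such that
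$$|\mathcal A(\Theta\Theta^*-S)|_1\le\frac{C\kappa}{\sqrt k},\qquad\sum_j\|\Theta_j\|^3\le C\max_jS_{jj}^{1/2},\qquad\|U^*\Theta\|^2\le5\operatorname{tr}(U^*SU).$$

*Proof.* Take $\Theta=S^{1/2}\Gamma/\sqrt k$, with $\Gamma$ a standard Gaussian matrix. Then $\langle M_i,\Theta\Theta^*\rangle$ has mean $\langle M_i,S\rangle$ and standard deviation at most $Ck^{-1/2}\|S^{1/2}a_i'\|\|S^{1/2}a_i''\|$. Moreover,
$$\mathbb E\|\Theta_j\|^3\le CS_{jj}^{3/2},\qquad\mathbb E\|U^*\Theta\|^2=\operatorname{tr}(U^*SU),\qquad\mathbb E\big|\|\Theta\|^2-\operatorname{tr}S\big|\le Ck^{-1/2}.$$
By Markov's inequality, some realization has all four quantities within five times their expected bounds. If $\|\Theta\|>1$, divide by $\|\Theta\|$. ∎

The last lemma is a form of the null space and quotient properties from compressed sensing; see [FR13].

**Lemma A.3.** Let $\bar A$ be $A$ in (P), or either $A^{(1)}$ or $A^{(2)}$ in (B). There is $\delta_0>0$ such that whp the following hold for every set $B$ of at most $\delta_0m$ rows.

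(a) Every $y\in\mathbb F^m$ satisfies $|y|_2\le C|y\mathbf 1_{B^c}|_1+C\|\bar A^*y\|/m$.

(b) For every $e\in\mathbb F^m$ there is $s$ with $\bar As=e$ on $B$ and $\|s\|+\|\bar As-e\|_\infty\le C|e|_2$.

*Proof.* For a fixed unit vector $y$, Bernstein's inequality gives $\|\bar A^*y\|\ge c\sqrt N$, except with probability $e^{-cN}$. By a net argument and Lemma A.1(a), whp this bound holds, with a smaller $c$, for all unit vectors with at most $3\delta_0m$ nonzero entries.

For general $y$, let $I$ consist of $B$ and the indices of the $\lceil\delta_0m\rceil$ largest entries of $|y|$ outside $B$. Then $|y\mathbf 1_{I^c}|_2\le C|y\mathbf 1_{B^c}|_1$. Also
$$c\sqrt N\,\|y\mathbf 1_I\|\le\|\bar A^*y\|+C\sqrt N\,\|y\mathbf 1_{I^c}\|.$$
These two bounds prove (a).

By (a), the functional $y\mapsto\langle e,y\rangle/m$ is bounded by $C|e|_2\big(|y\mathbf 1_{B^c}|_1+\|\bar A^*y\|/m\big)$. The Hahn–Banach theorem gives $e=f+\bar As$, where $f$ vanishes on $B$ and $\|f\|_\infty+\|s\|\le C|e|_2$. This is (b). ∎
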